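\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm1prime}{Theorem 1'}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bB}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\Ml}{\mathcal{M}_\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
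\newcommand{\bg}{\mathbf{g}}

\title{The quenched spatial Lambda-Fleming-Viot process:\\ a construction from finitely many events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V\'eber and Wakolbinger proved that the spatial $\Lambda$-Fleming-Viot process with mutation can be defined in almost every fixed realization of its reproduction events, and that it is characterized by a duality with ancestral lineages. We give a short, self-contained proof under the same assumptions. When only finitely many events are kept, the process and its duality are elementary. A lineage takes part in finitely many events in bounded time, so the transition operators converge as the other events are restored. Each event moves the population by a deterministically bounded amount, so all the approximating paths lie in one compact set. These two facts yield the semigroup, the c\`adl\`ag paths and the strong Markov property.
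\end{abstract}

\section{Introduction and motivation}

The spatial $\Lambda$-Fleming-Viot process (SLFV) of \cite{Eth08,BEV10} describes the genetic types of a population of constant density in a continuous habitat. It is driven by a Poisson configuration of events, called the \emph{environment}. Each event replaces a fraction of the population in a ball by the offspring of one parent. In \cite{BEV10}, the process averaged over the environment (the \emph{annealed} process) was obtained from its dual by the method of Evans \cite{Eva97}. The main result of V\'eber and Wakolbinger \cite[Theorem~1]{VW15} constructs the \emph{quenched} process, in which the environment is fixed, and allows an arbitrary Feller mutation mechanism.

Our first aim is a simpler proof of that theorem. The proof in \cite{VW15} builds the genealogy of all parents, attaches a sequence of Poisson samples to it, and obtains the state at a fixed time from a conditional law of large numbers. The duality then comes from the moment formula for Poisson processes. Continuity in the initial state, continuity in time and the flow property each need a further argument. We use neither the infinite genealogy nor a particle system. If all but finitely many events are deleted, the transition operator is a finite product of explicit operators, and the duality follows by expanding a product. A single estimate, (\ref{error}) below, shows that these operators converge, and the limit inherits their properties.

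Our second aim is to obtain the paths directly. The quenched process jumps at deterministic times, which are in general dense, so the usual theory of Feller semigroups does not apply as it stands. We show that, in a suitable metric, the population moves by at most $V((s,t])$ between times $s$ and $t$, where the locally finite measure $V$ depends only on the environment. The paths satisfying this bound form a compact space, and no tightness criterion or regularization theorem is required.

Several ingredients come from earlier work. Approximating an infinite system by finite ones is classical \cite{Lig85}. For the SLFV, the closest argument is that of Etheridge, V\'eber and Yu \cite{EVY20}. They construct an annealed two-type process with selection from finite-rate approximations and identify the limit through a martingale problem and duality. Environments with finitely many jumps are used for a non-spatial model in \cite{CV23}, and existence proofs by duality are studied in general in \cite{DGP}. Letting lineages carry functions goes back to Dawson and Hochberg \cite{DH82}, and keeping the lowest label at a merger is the device of Donnelly and Kurtz \cite{DK96}. The state space and test functions are those of \cite{VW15}, where a sum of the same kind as $V$ controls fluctuations and the total variation of the process without mutation. Other constructions of the SLFV or its variants use stochastic equations for particles with levels \cite{EK19}, or adapt the parental genealogy of \cite{VW15}, as in \cite{Lou}. No result about the SLFV from any of these papers is assumed here.

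Section~\ref{s:model} sets up the model and states Theorem~1. Section~\ref{s:semigroup} constructs the transition probabilities, and Section~\ref{s:paths} the process. The look-down representation and the result on coming down from infinity in \cite{VW15} are separate statements, which we do not treat.

\section{The spatial $\Lambda$-Fleming-Viot process and its ancestry}\label{s:model}

\subsection{Populations and mutation}

Let $\T\subset\R^d$ be a domain with Lebesgue measure $\lambda$, and let $\K$ be a compact metric space of types. Types mutate according to a Feller process $\cK$ on $\K$, with semigroup $(P_h)_{h\ge0}$ and generator $L$. The uniform norm is denoted by $\|\cdot\|$.

The state space $\Ml$ consists of the Radon measures on $\T\times\K$ with first marginal $\lambda$, and carries the vague topology. Each $m\in\Ml$ disintegrates as $m(dx,d\kappa)=dx\,\rho(x,d\kappa)$ for a probability kernel $\rho$, and we put $\rho(x,g):=\int g(\kappa)\rho(x,d\kappa)$. For $k\in\N$, $F\in L^1(\T^k)$ and $\bg=(g_1,\dots,g_k)\in C(\K)^k$, define the test function
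\[
I_{F,\bg}(m):=\big\la m^{\otimes k},F\otimes g_1\otimes\dots\otimes g_k\big\ra=\int_{\T^k}F(\bx)\prod_{j=1}^k\rho(x_j,g_j)\,d\bx .
\]
Take a countable $L^1$-dense subset of $C_c(\T)$ and a countable subset of the domain of $L$ that is dense in $C(\K)$. List the products of a function from each set as $f_n\otimes\varphi_n$, $n\ge1$, rescaled so that $\|f_n\|_1\le1$, $\|\varphi_n\|\le\frac12$ and $\|L\varphi_n\|\le1$. Set
\[
\Delta(m,m'):=\sum_{n\ge1}2^{-n}\big|\la m-m',f_n\otimes\varphi_n\ra\big|,\qquad w:=\sum_{n\ge1}2^{-n}|f_n|\in L^1(\T).
\]

\begin{lemma}\label{l:top}
The space $\Ml$ is compact and is metrized by $\Delta$. The functions $I_{F,\bg}$ are continuous. Those with $F\in C_c(\T^k)$, $k\in\N$, span with the constants a dense subspace of $C(\Ml)$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{l:top}.}
The set $\Ml$ is vaguely closed and its elements have uniformly bounded mass on each compact set, so it is compact \cite[Theorem~A2.3]{Kal02}. We have $\|I_{F,\bg}\|\le\|F\|_1\prod_j\|g_j\|$. Hence the $f_n\otimes\varphi_n$ separate the points of $\Ml$, and $\Delta$ is a continuous metric on a compact space, so it induces the topology. If $F$ is a tensor product of functions in $C_c(\T)$, then $I_{F,\bg}$ is a product of continuous functions. Such $F$ span a dense subspace of $L^1(\T^k)$, so the same bound gives continuity for all $F$. The last claim is the Stone--Weierstrass theorem. \hfill$\Box$

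\subsection{Ancestral lineages in a fixed environment}\label{s:anc}

Let $\mu$ be a $\sigma$-finite measure on $(0,\infty)$, and $(\nu_r)_{r>0}$ a measurable family of probability measures on $[0,1]$. Our only assumption on them is that of \cite{BEV10,VW15}:
\begin{equation}\label{cond}
c:=v_d\int_0^\infty\!\!\int_0^1 u\,r^d\,\nu_r(du)\,\mu(dr)<\infty ,
\end{equation}
where $v_d$ is the volume of the unit ball. Under $\P$, the environment $\omega=\{(t_i,z_i,r_i,u_i)\}_{i\in I}$ is a Poisson process on $\R\times\T\times(0,\infty)\times[0,1]$ with intensity $dt\,dz\,\mu(dr)\nu_r(du)$. The times $t_i$ are a.s.\ distinct. Write $\bB_i$ for the intersection of $\T$ with the closed ball of centre $z_i$ and radius $r_i$, and define a measure on $\R$ by
\[
V(dt):=dt+\sum_{i\in I}a_i\,\delta_{t_i}(dt),\qquad a_i:=u_i\int_{\bB_i}w(x)\,dx .
\]

Given $\omega$, attach to each event a Bernoulli$(u_i)$ variable $\eta_i$ and a uniform point $y_i$ of $\bB_i$, all independent. The \emph{lineage from $(t,x)$} runs backwards in time. It stays at $x$ until the most recent event with $t_i\le t$, $x\in\bB_i$ and $\eta_i=1$. It \emph{takes part} in this event by jumping to $y_i$, and then continues in the same way with the strictly earlier events. Call $(t,x)$ \emph{regular} if, almost surely given $\omega$, this procedure is well defined and makes finitely many jumps in every bounded time interval.

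\begin{lemma}\label{l:good}
For $\P$-a.e.\ $\omega$, the measure $V$ is locally finite, and $\lambda$-a.e.\ $x$ is such that $(t,x)$ is regular for all $t\in\R$.
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{l:good}.}
For every $x\in\T$ and $s<t$,
\begin{equation}\label{mean}
\E\sum_{i:\,s<t_i\le t}u_i\ind_{\bB_i}(x)\le c\,(t-s).
\end{equation}
Integrating against $w(x)\,dx$ proves the first claim. When we average over $\omega$, the marked events form a Poisson process, and those with $\eta_i=1$ that cover a given point arrive at rate at most $c$. The lineage from a fixed $(q,x)$ is therefore a Markov jump process with rates at most $c$, and it does not explode. By Fubini's theorem, for a.e.\ $\omega$ and a.e.\ $x$, the point $(q,x)$ is regular for all rational $q$, and the sum in (\ref{mean}) is finite for all $s<t$.

Fix such $\omega$ and $x$, and any $t\in\R$. Choose a rational $q>t$ with $\sum_{t<t_i\le q}u_i\ind_{\bB_i}(x)<1$. With positive probability, no event in $(t,q]$ has both $x\in\bB_i$ and $\eta_i=1$. This is independent of the marks of the events with $t_i\le t$, and when it happens the lineage from $(q,x)$ continues as the lineage from $(t,x)$. So $(t,x)$ is regular as well. \hfill$\Box$

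\medskip
For a sample at $\bx=(x_1,\dots,x_k)$ at time $t$, take $k$ lineages from $(t,x_1),\dots,(t,x_k)$, independent given $\omega$. Whenever several surviving lineages take part in the same event, merge them and let only the one with the smallest label survive. Thus, at event $i$, the surviving lineages in $\bB_i$ take part independently with probability $u_i$, and the participants merge at a uniform point of $\bB_i$. This is the ancestral process $\cA$ of \cite{VW15}. By Lemma~\ref{l:good} it is defined for all $t$ and a.e.\ $\bx$, and we denote expectation with respect to it by $\rmE^{\omega,t}_{\bx}$.

The events in $(s,t]$, where $s=t-h$, produce a forest of $N_h$ trees $A^\iota_h$. The tree $A^\iota_h$ has its root at $\xi_h^\iota\in\T$ and its leaves labelled by a block $B_h^\iota\subset\{1,\dots,k\}$. Under $\mathbb Q^{a}_\kappa$, let $\cK$ run along the tree $a$ from the type $\kappa$ at the root, independently on subtrees after each branch point. Put
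\[
g_h^\iota(\kappa):=\mathbb Q^{A_h^\iota}_\kappa\Big[\prod_{j\in B^\iota_h}g_j(\cK^j_h)\Big],\qquad
D^\omega_{s,t}(\rho;\bx,\bg):=\rmE^{\omega,t}_{\bx}\Big[\prod_{\iota=1}^{N_h}\rho(\xi_h^\iota,g_h^\iota)\Big].
\]
By the Markov property of $\cK$, the functions $g_h^\iota$ are computed from the leaves to the roots by the following rule.
\begin{quote}
$(*)$\quad Lineage $j$ starts with the function $g_j$. Along an edge of length $\ell$, a function $g$ becomes $P_\ell g$. When lineages merge, their functions are multiplied.
\end{quote}

\subsection{The SLFV in a random environment}

\begin{thm1}[V\'eber and Wakolbinger]
For $\P$-a.e.\ $\omega$ there is a unique time-inhomogeneous Markov process $((M_t)_{t\in\R},(\rmP^\omega_{s,m}))$ with c\`adl\`ag paths in $\Ml$ such that, for all $s\le t$, $m=dx\,\rho(x,\cdot)\in\Ml$, $k\in\N$, $F\in C_c(\T^k)$ and $\bg\in C(\K)^k$,
\begin{equation}\label{dual}
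\rmE^\omega_{s,m}\big[I_{F,\bg}(M_t)\big]=\int_{\T^k}F(\bx)\,D^\omega_{s,t}(\rho;\bx,\bg)\,d\bx .
\end{equation}
It is strong Markov, and its paths are continuous outside $\{t_i:i\in I\}$. In particular, it is quasi-left-continuous outside this deterministic set.
\end{thm1}

\begin{coro}\label{c:ann}
There is a unique time-homogeneous Hunt process on $\Ml$ such that, with $m$, $F$ and $\bg$ as above and $t\ge0$,
\[
\rmE_m\big[I_{F,\bg}(M_t)\big]=\int_{\T^k}F(\bx)\,\E\big[D^\omega_{0,t}(\rho;\bx,\bg)\big]\,d\bx .
\]
\end{coro}

\begin{rema}
Two conventions in \cite{VW15} need to be made precise, and in both cases there is no choice. First, the transition from $s$ to $t$ uses the events in $(s,t]$. Including an event at time $s$ would prevent the process from starting at $m$.

Second, the quenched process is called a time-inhomogeneous Hunt process there, which is explained after the theorem as a strong Markov process with c\`adl\`ag paths. Theorem~1 also gives all the quasi-left-continuity that holds in general. Indeed, take $\T$ bounded, $\mu=\delta_1$, $\nu_1=\delta_{1/2}$, $\K=\{0,1\}$, no mutation and $\rho\equiv\frac12(\delta_0+\delta_1)$. Then the process surely jumps at the first event time after $s$, and this time is deterministic given $\omega$.
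\end{rema}

\section{The transition probabilities given the environment}\label{s:semigroup}

We fix an environment with distinct event times and the properties in Lemma~\ref{l:good}, and usually omit it from the notation. Transition kernels are identified with the operators they induce on functions.

\begin{thm1prime}
There is a unique family $(Q_{s,t})_{s\le t}$ of probability kernels on $\Ml$ such that $Q_{s,t}I_{F,\bg}(m)$ always equals the right-hand side of (\ref{dual}). For every $\Phi\in C(\Ml)$:
\begin{itemize}
\item[(i)] $Q_{s,t}\Phi\in C(\Ml)$;
\item[(ii)] in the uniform norm, $Q_{s,t}\Phi$ is right-continuous in $s$ and in $t$, and continuous in $t$ outside the event times;
\item[(iii)] $Q_{q,s}Q_{s,t}\Phi=Q_{q,t}\Phi$ for $q\le s\le t$, and $Q_{s,s}\Phi=\Phi$.
\end{itemize}
\end{thm1prime}

The annealed statement follows by averaging, as in \cite{VW15}.

\medskip
\noindent{\bf Proof of Corollary~\ref{c:ann}.}
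By (\ref{dual}) and Lemma~\ref{l:top}, $Q^\omega_{s,t}$ is a measurable function of the events in $(s,t]$, and is covariant under time shifts. Set $Q_t:=\E[Q^\omega_{0,t}]$. Since $\omega$ is stationary and independent over disjoint time intervals, (iii) makes $(Q_t)$ a semigroup. By (i), (ii) and dominated convergence it is a Feller semigroup, and every Feller semigroup on a compact metric space is that of a Hunt process \cite[Theorem~I.9.4]{BG68}. Fubini's theorem gives the formula, and Lemma~\ref{l:top} gives uniqueness. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem 1'.}
Uniqueness follows from Lemma~\ref{l:top}. We prove the rest in three steps.

\medskip
\emph{Finitely many events.}
The population has two elementary moves. Mutation during a time $h$ turns $m$ into the measure $mP_h$ with kernel $\rho(x,\cdot)P_h$. Event $i$ draws a type $\kappa$ from $m(\bB_i\times\cdot\,)/\lambda(\bB_i)$ and turns $m$ into the measure $m^{i,\kappa}$ with kernel
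\[
\big(1-u_i\ind_{\bB_i}(x)\big)\rho(x,\cdot)+u_i\ind_{\bB_i}(x)\,\delta_\kappa .
\]
The corresponding operators are
\[
S_h\Phi(m):=\Phi(mP_h),\qquad R_i\Phi(m):=\frac1{\lambda(\bB_i)}\int_{\bB_i\times\K}\Phi(m^{i,\kappa})\,m(dy,d\kappa).
\]
By Lemma~\ref{l:top}, $m\mapsto\la m,f\otimes g\ra$ is continuous for all $f\in L^1(\T)$ and $g\in C(\K)$. Hence $mP_h$ and the law of $\kappa$ are continuous in $m$, and $m^{i,\kappa}$ is continuous in $(m,\kappa)$. So $S_h$ and $R_i$ preserve $C(\Ml)$. Since $\|P_h\varphi_n-\varphi_n\|\le h$ and $|\varphi_n(\kappa)-\rho(x,\varphi_n)|\le1$, we also have
\begin{equation}\label{moves}
\Delta(m,mP_h)\le h,\qquad \Delta(m,m^{i,\kappa})\le a_i .
\end{equation}
In particular, the semigroup $(S_h)$ is strongly continuous.

For a finite set $J\subset I$, let $M^J$ be the process that starts from $m$ at time $s$, performs each event $i\in J$ with $t_i>s$ at time $t_i$, and mutates in between. If the events of $J$ in $(s,t]$ are numbered $1,\dots,l$ chronologically, its transition operator is
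\[
Q^J_{s,t}=S_{t_1-s}\,R_1\,S_{t_2-t_1}\cdots R_l\,S_{t-t_l}.
\]
This formula shows that $Q^J$ satisfies (i) and (iii), and that $Q^J_{s,t}\Phi$ is right-continuous in $s$. By (\ref{moves}),
\begin{equation}\label{speed}
\Delta(M^J_a,M^J_b)\le V((a,b])\qquad\text{for all }s\le a\le b .
\end{equation}

\emph{Duality for finitely many events.}
Define $\cA^J$ and $D^J_{s,t}$ like $\cA$ and $D_{s,t}$, but with $\eta_i$ replaced by $0$ for all $i\notin J$. Let $\rho^J_t$ be the kernel of $M^J_t$ obtained by applying the moves to $\rho$. We claim that, for all $k$, $\bx$ and $\bg$,
\begin{equation}\label{finite}
\rmE\Big[\prod_{j=1}^k\rho^J_t(x_j,g_j)\Big]=D^J_{s,t}(\rho;\bx,\bg).
\end{equation}
We use induction on the number of moves, the case of no move being trivial. Condition on the kernel $\rho'$ before the last move. If this move is mutation during a time $h$, the product equals $\prod_j\rho'(x_j,P_hg_j)$. If it is event $i$, put $p_j:=u_i\ind_{\bB_i}(x_j)$. The product is then $\prod_j[(1-p_j)\rho'(x_j,g_j)+p_jg_j(\kappa)]$, and expanding it shows that its conditional mean is
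\[
\sum_{C\subset\{1,\dots,k\}}\ \prod_{j\in C}p_j\prod_{j\notin C}(1-p_j)\int_{\bB_i}\frac{dy}{\lambda(\bB_i)}\ \rho'\Big(y,\prod_{j\in C}g_j\Big)\prod_{j\notin C}\rho'(x_j,g_j).
\]
Here $C$ has the law of the set of lineages taking part in event $i$, and $y$ has the law of their new location. In both cases we have thus made the first backward step of $\cA^J$, updated the functions by $(*)$, and obtained a product of the same form in $\rho'$. The induction hypothesis applied to this product proves (\ref{finite}).

\medskip
\emph{Restoring all events.}
Choose finite sets $J_n\uparrow I$, and fix $s_0\le t$. Let $\e_n(x)$ be the probability that the lineage from $(t,x)$ takes part in an event outside $J_n$ during $(s_0,t]$. By Lemma~\ref{l:good}, it takes part in only finitely many events during this interval, so $\e_n(x)\to0$ for a.e.\ $x$. If none of the $k$ independent lineages defining $\cA$ takes part in such an event, then $\cA$ and $\cA^{J_n}$ agree throughout $(s_0,t]$. Integrating (\ref{finite}) against $F$, we obtain for all $m$ and all $s\in[s_0,t]$
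\begin{equation}\label{error}
\Big|Q^{J_n}_{s,t}I_{F,\bg}(m)-\int_{\T^k}F(\bx)D_{s,t}(\rho;\bx,\bg)\,d\bx\Big|
\le2\prod_{j=1}^k\|g_j\|\int_{\T^k}|F(\bx)|\sum_{j=1}^k\e_n(x_j)\,d\bx .
\end{equation}
The right-hand side depends on neither $m$ nor $s$, and tends to $0$ by dominated convergence. (In particular, the right-hand side of (\ref{dual}) does not depend on the version of $\rho$.) The operators $Q^{J_n}_{s,t}$ are contractions fixing the constants. So by Lemma~\ref{l:top},
\[
Q_{s,t}\Phi:=\lim_{n\to\infty}Q^{J_n}_{s,t}\Phi
\]
exists for every $\Phi\in C(\Ml)$, uniformly in $m\in\Ml$ and $s\in[s_0,t]$.

The operator $Q_{s,t}$ is positive and fixes the constants, so the Riesz representation theorem makes it a probability kernel. It satisfies the duality by (\ref{error}). Properties (i) and (iii), and right-continuity in $s$, pass to the uniform limit. Finally, for $s\le t\le t'$, (iii) and (\ref{speed}) give
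\[
\|Q_{s,t'}\Phi-Q_{s,t}\Phi\|\le\|Q_{t,t'}\Phi-\Phi\|\le\sup\big\{|\Phi(m)-\Phi(m')|:\Delta(m,m')\le V((t,t'])\big\},
\]
which proves the rest of (ii). \hfill$\Box$

\section{The paths of the quenched SLFV}\label{s:paths}

\noindent{\bf Proof of Theorem 1.}
By Theorem~1', (\ref{dual}) determines the transition kernels, and hence the laws $\rmP_{s,m}$. It remains to construct these laws and to prove the strong Markov property.

\medskip
\emph{Construction.}
Consider the path space
\[
\Gamma:=\big\{\gamma:\R\to\Ml\ :\ \Delta(\gamma_a,\gamma_b)\le V((a,b])\text{ for all }a\le b\big\}.
\]
Since $V$ is locally finite, each path in $\Gamma$ is c\`adl\`ag, and is continuous outside the atoms of $V$, which are event times. As a closed subset of $\Ml^{\R}$, the space $\Gamma$ is compact for pointwise convergence. It is metrizable, because restriction to rational times is a continuous injection. By the Stone--Weierstrass theorem, the functions
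\[
\Psi(\gamma)=\Phi_1(\gamma_{b_1})\cdots\Phi_l(\gamma_{b_l}),\qquad b_1<\dots<b_l,\quad\Phi_1,\dots,\Phi_l\in C(\Ml),
\]
span a dense subspace of $C(\Gamma)$.

Extend $M^{J_n}$ by the constant value $m$ before time $s$. By (\ref{speed}), its law is a probability measure on $\Gamma$. If exactly $p$ of the times $b_j$ are at most $s$, then $\rmE[\Psi(M^{J_n})]$ is the value at $m$ of the function
\begin{equation}\label{fdd}
\psi(s,\cdot):=\Phi_1\cdots\Phi_p\cdot Q_{s,b_{p+1}}\Big(\Phi_{p+1}\,Q_{b_{p+1},b_{p+2}}\big(\Phi_{p+2}\cdots Q_{b_{l-1},b_l}\Phi_l\big)\Big)
\end{equation}
with $Q^{J_n}$ in place of $Q$. (The last factor is $1$ if $p=l$.) Since $Q^{J_n}\to Q$ strongly, these expectations converge to $\psi(s,m)$. The laws of $M^{J_n}$ therefore converge weakly to a probability measure $\rmP_{s,m}$ on $\Gamma$ with $\rmE_{s,m}[\Psi]=\psi(s,m)$. By (\ref{fdd}), the coordinate process $M$ under $\rmP_{s,m}$ starts from $m$ at time $s$ and is Markov with transition kernels $Q$. In particular, it satisfies (\ref{dual}).

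\medskip
\emph{Strong Markov property.}
Let $\cF_t:=\sigma(M_a:a\le t)$, let $\tau\ge s$ be an $(\cF_{t+})$-stopping time, and let $E\in\cF_{\tau+}$ be contained in $\{\tau<\infty\}$. Set $\tau_n:=2^{-n}(\lfloor2^n\tau\rfloor+1)$. We have $E\cap\{\tau_n=a\}\in\cF_a$ for each of the countably many values $a$, so the Markov property gives
\[
\rmE_{s,m}\big[\ind_E\,\Psi(M_{\tau_n\vee\,\cdot})\big]=\rmE_{s,m}\big[\ind_E\,\psi(\tau_n,M_{\tau_n})\big].
\]
By (\ref{fdd}) and Theorem~1'(i)--(ii), $a\mapsto\psi(a,\cdot)$ is a right-continuous map into $C(\Ml)$. The paths are right-continuous too, so letting $n\to\infty$ replaces $\tau_n$ by $\tau$ on both sides. Hence, on $\{\tau<\infty\}$, the conditional law of $M_{\tau\vee\,\cdot}$ given $\cF_{\tau+}$ is $\rmP_{\tau,M_\tau}$. \hfill$\Box$

\begin{rema}
Because the paths lie in $\Gamma$, their total variation on $[s,t]$ for the metric $\Delta$ is at most $V((s,t])$, with or without mutation. Compactness of $\Gamma$ also provides a process running since time $-\infty$: by Theorem~1'(i), any weak limit point of $\rmP_{s,m}$ as $s\to-\infty$ is Markov on the whole line with kernels $Q$.
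\end{rema}

\end{document}
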